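\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kind}{\operatorname{kind}}

\title{Universal Posets of Size $2^{0.27n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest size of a poset that contains every $n$-element poset as an induced subposet. Such a universal poset is the same as a reachability labeling scheme whose decoder defines a transitive relation on labels. Counting shows that $2^{n/4-o(n)}$ elements are necessary, and this bound is known to be tight if transitivity is not required. With transitivity, the best published construction, by Balogh, Garcia and Sales, has $2^{n/2+o(n)}$ elements. We construct a universal poset with at most $2^{0.27n}$ elements for all large $n$, which determines the optimal exponent up to a factor of $1.08$.
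\end{abstract}

\section{Introduction}

In a labeling scheme, every node of a graph receives a short string, and a query about two nodes has to be answered from their two strings. For adjacency, the set of all labels forms a graph that contains every input as an induced subgraph~\cite{KNR}. Moon~\cite{Moon} showed that $n/2+\Oh(\log n)$ bits suffice for all graphs on $n$ nodes, and the lower order term is now understood very precisely~\cite{AKTZ,Alon}.

\paragraph{Reachability.}
Once strongly connected components are contracted, reachability in a directed graph is a partial order. There are $2^{n^2/4+o(n^2)}$ posets on $n$ elements~\cite{KR}, so labels need $n/4-o(n)$ bits. Building on a data structure of Munro and Nicholson~\cite{MN}, Dul\k{e}ba, Gawrychowski and Janczewski~\cite{DGJ} obtained labels of $n/3+o(n)$ bits. Bonamy, Esperet, Groenland and Scott~\cite{BEGS} then reached $n/4+o(n)$.

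\paragraph{Universal posets.}
These decoders are correct on two labels from one input, but they are not required to be transitive on labels from different inputs. So the labels need not form a poset, and the following question of Hamkins~\cite{Hamkins}, highlighted in~\cite{BEGS}, remains open. How small can a \emph{universal poset} be, that is, a poset containing every $n$-element poset as an induced subposet? Counting posets of height two gives a lower bound of $2^{n/4-o(n)}$, and the Boolean lattice gives an upper bound of $2^n$. Bastide, Groenland and Nenadov~\cite{BGN} lowered the latter to $2^{2n/3+\Oh(\sqrt n)}$, and Balogh, Garcia and Sales improved it further.

\begin{theorem}[\cite{BGS}]
There is a universal poset with $2^{n/2+o(n)}$ elements.
\end{theorem}

\paragraph{Our result.}
We narrow the range for the optimal exponent from $[0.25,0.5]$ to $[0.25,0.27]$.

\begin{theorem}\label{main}
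For every sufficiently large $n$, there is a poset with at most $2^{0.27n}$ elements that contains every $n$-element poset as an induced subposet.
\end{theorem}

The same bound follows for a comparability graph containing all $n$-node comparability graphs as induced subgraphs, which is Problem~1.2 of~\cite{BGN}. We do not reach the exponent $1/4$ in general, although the construction attains it for posets of height at most three. We make no claim about encoding or decoding time.

\paragraph{Overview of our approach.}
Every element stores its relation to some elements and \emph{skips} the others. We first show that transitivity can fail only because of a \emph{ring}, a chain-like sequence of elements that skip each other cyclically. This extends the construction of~\cite{BGS}, where one fixed set is stored by everybody. As in~\cite{BEGS,BGS}, the regularity lemma shows that the pairs that are expensive to store form a triangle-free graph, and only these pairs are ever skipped.

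To share the work, we place the elements on a circle and let each one skip elements that lie a short distance ahead of it, in the spirit of~\cite{Moon,DGJ}. A ring must then travel around the circle. If skipping is limited to a quarter of the circle, for example, a ring needs at least four elements. Such a limit lengthens the labels, but the elements of a ring are also cheaper to store: by transitivity, the relation to one of them helps to predict the relation to the next. Savings of this type were obtained from bicliques in~\cite{MN,DGJ} and from chains in~\cite{BGN}. We collect them along a forest of maximum mutual information, as in the tree approximation of Chow and Liu~\cite{CL}.

The main step is a fixed point argument that chooses the forest together with all the skipping distances. It makes cheap elements rarely skipped and balances the label lengths. An entropy estimate then shows that no ring can close.

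\section{Preliminaries}

Logarithms are binary. For elements $u,v$ of a poset, let $s(u,v)$ be $1$ if $u<v$, $-1$ if $v<u$, and $0$ otherwise. Transitivity implies that for all $u,v,v'$,
\begin{equation}\label{triangle}
s(u,v')\ge s(u,v)+s(v,v')-1 .
\end{equation}

We write $H$ for entropy and use two standard facts about a reference distribution $\mu$. First, at most $2^\ell$ outcomes $x$ satisfy $-\log\mu(x)\le\ell$. Second, $H(X\mid Y)\le \mathbb E[-\log\mu(X\mid Y)]$ for any $X,Y$ (Gibbs' inequality).

A pair of disjoint node sets $A,B$ in a graph is \emph{$\rho$-regular} if its edge density changes by less than $\rho$ on passing to any subsets of sizes at least $\rho|A|$ and $\rho|B|$. We need three known theorems.

\begin{theorem}[\cite{Sz}, in the form stated in~\cite{BGS}]\label{reg}
For all $\rho>0$ and $k$ there is $T$ with the following property. Every graph on $n\ge T$ nodes, divided into $k$ parts, has a partition $V_0,V_1,\dots,V_p$ with $p\le T$ and $|V_0|\le\rho n$, in which $V_1,\dots,V_p$ have equal sizes, each of them lies within one part, and all but $\rho p^2$ of their pairs are $\rho$-regular.
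\end{theorem}

\begin{theorem}[\cite{Kak}]\label{kak}
Let $D\subseteq\mathbb R^d$ be nonempty, compact and convex. If $\Psi$ maps each point of $D$ to a nonempty convex subset of $D$ and has a closed graph, then $x\in\Psi(x)$ for some $x$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{CVZ}}]\label{round}
Let $y$ be a convex combination of incidence vectors of forests in a graph. There is a random forest that contains each edge $e$ with probability $y_e$, and any two distinct edges $e,f$ with probability at most $y_ey_f$.
\end{theorem}

\section{Warm-up and rings}

A small example shows the difficulty. Suppose that $1$ skips $4$, $4$ skips $2$, $2$ skips $3$ and $3$ skips $1$, and that all other relations are stored. Consider four posets on $\{1,2,3,4\}$:
\[
P_1:\ 1<2<4,\qquad P_2:\ 1<2<3<4,\qquad P_3:\ 2<3<4,\qquad P_4:\ 1<2,\ 3<4 .
\]
Element $2$ has the same label in $P_1$ and $P_2$, element $3$ in $P_2$ and $P_3$, element $4$ in $P_3$ and $P_4$, and element $1$ in $P_4$ and $P_1$. A transitive decoder must therefore claim that $1<4$ in $P_4$, which is false. We now show that every failure looks like this one.

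A \emph{plan} for a poset assigns a \emph{kind} to every element and specifies an irreflexive relation \emph{skips} on kinds. An element skips another if their kinds do, and \emph{knows} it otherwise. A \emph{ring} is a sequence $v_1,\dots,v_r$ of $r\ge2$ elements of distinct kinds such that:
\begin{enumerate}
\item[(R1)] the skip relation contains a directed cycle whose elements are exactly $v_1,\dots,v_r$, in some order;
\item[(R2)] for each $i$ there are elements $v_i^-$ and $v_i^+$ of the same kinds as $v_{i-1}$ and $v_{i+1}$ (indices modulo $r$), with $s(v_i^-,v_i)=1$ for $i>1$, $s(v_i,v_i^+)=1$ for $i<r$, $s(v_1^-,v_1)\ge0$ and $s(v_r,v_r^+)\ge0$.
\end{enumerate}

The \emph{profile} of $v$ consists of its kind and four sets $D(v)$, $U(v)$, $D'(v)$, $U'(v)$. They contain the kinds of all $x$ with $x\le v$, $x\ge v$, $x\not\le v$ and $x\not\ge v$, respectively. Identify the elements with $1,\dots,n$. A \emph{header} is any string that determines the skip relation and the profile of each identifier. The \emph{label} $\ell_P(u)$ consists of the header of $P$, the identifier $u$, and the values $s(u,v)$ for all $v$ known by $u$.

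\begin{lemma}\label{transitive}
Suppose that every poset in a family is given a plan without rings and a header. If $L$ distinct labels occur in total, then some poset with at most $L$ elements contains every member of the family as an induced subposet.
\end{lemma}

\begin{proof}
Write $\ell\to\ell'$ if $\ell=\ell_P(u)$ and $\ell'=\ell_P(v)$ for some $P$ in which $u\le v$. The transitive closure of $\to$ is a preorder, and identifying equivalent labels gives a poset. It remains to show that if
\[
\ell_P(u)=\ell_0\to\ell_1\to\dots\to\ell_m=\ell_P(v),
\]
then $u\le v$ in $P$. All these labels have the same header. Let $u_i$ be the identifier in $\ell_i$.

Suppose first that some $x=u_k$ is known by every $u_i$. Then $\ell_i$ says whether $u_i\le x$ and whether $x\le u_i$, and $\ell_k$ affirms both. Consecutive labels occur together in some poset. By transitivity in that poset, the first statement passes from $\ell_{i+1}$ to $\ell_i$, and the second from $\ell_i$ to $\ell_{i+1}$. Hence $u\le x\le v$ in $P$.

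Otherwise every $u_k$ is skipped by some $u_i$, so the skip relation has a simple directed cycle on their kinds. Choose one $u_i$ for each kind on this cycle, and call them $v_1,\dots,v_r$ in the order of their indices. We regard them as elements of $P$. The header determines all profiles, so each step $\ell_i\to\ell_{i+1}$ shows that $D$ and $U'$ can only grow from $u_i$ to $u_{i+1}$, while $U$ and $D'$ can only shrink. Thus $\kind(v_i)\in D(v_{i+1})$ and $\kind(v_{i+1})\in U(v_i)$ for $i<r$. If $u\not\le v$ in $P$, then also
\[
\kind(v_1)\in U(u)\subseteq D'(v)\subseteq D'(v_r),\qquad
\kind(v_r)\in D(v)\subseteq U'(u)\subseteq U'(v_1).
\]
These memberships supply the elements required in (R2), so $P$ has a ring, a contradiction.
\end{proof}

\section{Poset approximation}

We now replace $s$ by a real-valued prediction $q$ that has few distinct rows.

\begin{lemma}\label{approx}
For every $\delta>0$ there is $T$ such that every sufficiently large poset, on $n$ elements, admits the following:
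\begin{itemize}
\item a set $V$ of at least $(1-\delta)n$ elements, partitioned into at most $T$ \emph{classes};
\item a triangle-free graph $\Gamma$ on $V$, in which adjacency depends only on the classes;
\item a function $q\colon V\times V\to[-1,1]$ whose values are multiples of $1/T$, and which depends on its first argument only through its class.
\end{itemize}
These satisfy:
\begin{enumerate}
\item[(a)] $q(u,v')\ge q(u,v)+s(v,v')-1$ for all $u,v,v'\in V$.
\item[(b)] Call $(u,v)$ \emph{stray} if $q(u,v)\notin\mathbb Z$ and $uv\notin\Gamma$. Every element is in at most $\delta n$ stray pairs.
\item[(c)] For every class $C$, all but $\delta n$ elements $v\in V$ are \emph{one-sided}: the numbers $s(u,v)$ and $q(u,v)$ for $u\in C$ are all in $[0,1]$ or all in $[-1,0]$.
\item[(d)] For every class $C$ and every $a\in[-1,1]^V$, the average over $u\in C$ of $\big|\sum_v a_v(s(u,v)-q(u,v))\big|$ is at most $\delta n$.
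\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma$ much smaller than $\delta^2$, with $1/\gamma$ an integer, and let $\rho=\gamma^3$. Cut a linear extension into $1/\gamma$ intervals of nearly equal size. Apply Theorem~\ref{reg} to the comparability graph with these parts, and let $m=|V_1|$. Join $V_i$ completely to $V_j$ in $\Gamma$ if they lie in different intervals and form a regular pair of density in $[\gamma^2,1-\gamma^2]$.

Suppose that $V_i,V_j,V_k$ lie in increasing intervals and $V_j$ is joined to the other two. By regularity, all but $\rho m$ elements of $V_i$ lie below at least $\rho m$ elements of $V_j$. Given such a subset of $V_j$, all but $\rho m$ elements of $V_k$ lie above one of its members. So $(V_i,V_k)$ has density at least $(1-\rho)^2>1-\gamma^2$, and $\Gamma$ is triangle-free.

For $u\in V_i$, let $\bar s(u,v)$ be the average of $s(u',v)$ over $u'\in V_i$, and put $q=\gamma\lfloor \bar s/\gamma+1/2\rfloor$. This rounding is monotone and commutes with adding integers, so (a) follows from~\eqref{triangle}. Every element outside the interval containing $V_i$ is one-sided, which gives (c).

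Consider $V_i,V_j$ in different intervals whose density is outside $[\gamma^2,1-\gamma^2]$. If $q(u,v)\notin\mathbb Z$, then $\bar s(u,v)$ is at distance at least $\gamma/2$ from $\mathbb Z$. By Markov's inequality this holds for at most a $2\gamma$ fraction of $V_i\times V_j$. Adding the irregular pairs and the pairs within intervals, we get $\Oh(\gamma n^2)$ stray pairs.

On a regular pair in different intervals, $s$ is the adjacency matrix up to a sign. If $d$ is its mean, then $s-d$ sums to at most $\rho m^2$ in absolute value on every submatrix. Splitting by signs gives $\sum_{u\in V_i}|\sum_{v\in V_j}a_v(s(u,v)-d)|\le4\rho m^2$. By averaging, the same holds for $\bar s$. Hence the average in (d), taken over $V_i$, is $\Oh(\gamma n)$ whenever $V_i$ is in at most $\gamma p$ irregular pairs.

Finally, discard $V_0$, the sets $V_i$ in more than $\gamma p$ irregular pairs, and the elements in more than $\delta n$ stray pairs. Then discard every $V_i$ that has lost half of its elements. This removes $\Oh(\gamma n/\delta)$ elements and at most doubles the averages in (d). The remaining parts of the sets $V_i$ are the classes.
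\end{proof}

We say that $u$ \emph{sees} $v$ if $q(u,v)\notin\mathbb Z$. With one random variable $\xi$, uniform in $[0,1)$, let $X_u(v)$ be the indicator of $\xi<q(u,v)-\lfloor q(u,v)\rfloor$. This bit is our model for $x_u(v)=s(u,v)-\lfloor q(u,v)\rfloor$. Put $h_u(v)=H(X_u(v))$.

Two distinct elements form a \emph{link} for $u$ if $u$ sees both and they can be named $v,v'$ so that
\[
\lfloor q(u,v')\rfloor=\lfloor q(u,v)\rfloor+s(v,v')-1 .
\]
In this case \eqref{triangle} and (a) give
\begin{equation}\label{link}
x_u(v)\le x_u(v')\qquad\text{and}\qquad X_u(v)\le X_u(v').
\end{equation}
Let $I_u(vv')$ be the mutual information of $X_u(v)$ and $X_u(v')$ if $vv'$ is a link for $u$, and $0$ otherwise. Then $0\le I_u(vv')\le h_u(v)\le1$. Links, $h_u$ and $I_u$ depend only on the class of $u$.

\section{Labeling without rings}

Fix a small $\eps>0$ with $1/\eps$ an integer, and apply Lemma~\ref{approx} with $\delta=\eps^{10}$. From now on $n$ is large in terms of $\eps$. Constants hidden in $\Oh(\cdot)$ are absolute, and those in $\Oh_\eps(\cdot)$ may depend on $\eps$.

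\subsection{Forest decomposition}

A \emph{weighting} $\pi$ puts nonnegative weights on the edges of $\Gamma$, with total at most $1-\eps$, so that the total weight $w_u$ at any element $u$ is at most $1/(\eps n)$. It defines the averages
\[
h(v)=\sum_u w_uh_u(v),\qquad I(vv')=\sum_u w_uI_u(vv'),\qquad c(v\mid v')=h(v)-I(vv').
\]
We have $\sum_uw_u\le2$, and (b) gives
\begin{equation}\label{stray}
\sum_{u:\ (u,v)\text{ stray}}w_u\le\eps\qquad\text{for every }v.
\end{equation}
The neighbours of $v$ in $\Gamma$ form an independent set, so their weights sum to at most $1-\eps$. Therefore $0\le I(vv')\le h(v)\le1$.

Every element $v$ will get a number $K(v)\in[1,4]$, and will be stored with probability proportional to it. Write $K(vv')=\min\{K(v),K(v')\}$. For a forest $F$ on $V$, the \emph{load} of $u$ is
\[
B_u=\sum_{v\in V}K(v)h_u(v)-\sum_{e\in F}K(e)I_u(e).
\]
Rooting $F$ and charging each edge to its child shows that $B_u\ge0$. We want small loads, and we want $K(v)$ to be large whenever some $c(v\mid v')$ is small. The latter is measured by three functions,
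\[
f_1(c)=\frac4{(1+c)^2},\qquad f_2(c)=\exp(1-c),\qquad f_3(c)=\frac{112}{(7+4c)^2}.
\]
For $c\ge0$ they are decreasing, log-convex and at most $4$.

\begin{lemma}\label{forest}
There are a weighting, a function $K\colon V\to[1,4]$, a set $Z_0\subseteq V$ of size $\Oh(\eps n)$, and a forest $F$ on $V$ whose components, called \emph{blocks}, have at most $\eps^{-6}$ elements, such that:
\begin{enumerate}
\item[(i)] $B_u+B_{u'}\le(1+\Oh(\eps))n$ for every edge $uu'$ of $\Gamma$ with $u,u'\notin Z_0$.
\item[(ii)] Let $v,v',v''\in V\setminus Z_0$ be distinct, and let $\bar c$ be the mean of $c(v\mid v')$ and $c(v\mid v'')$. Then $K(v)\ge(1-\Oh(\eps))f_3(\bar c)$. If $v$ and $v'$ are in different blocks, then also
\[
K(v)\ge(1-\Oh(\eps))\max\{f_1(c(v\mid v')),\,f_2(\bar c)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The fixed point.}
Consider triples $(\pi,K,y)$, where $\pi$ is a weighting, $K\in[1,4]^V$, and $y$ is a convex combination of forests of the complete graph on $V$. Define the degrees $\deg_y$ and the loads $B_u^y$ by linearity. Give every pair the weight
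\[
W(vv')=K(vv')I(vv')-\eps^2(\deg_yv+\deg_yv').
\]
The second term will keep the degrees bounded. For $\tau>0$, let $S_v(\tau)$ be the component of $v$ in the graph of pairs with $W\ge\tau$, and put
\[
\sigma(v)=\int_0^\infty\Big(1-\frac1{|S_v(\tau)|}\Big)\,d\tau .
\]
A forest of maximum weight has no negative edges and contains a spanning tree of every $S_v(\tau)$. It therefore has exactly $\sum_v(1-1/|S_v(\tau)|)$ edges of weight at least $\tau$, and its weight is $\sum_v\sigma(v)$. Changing all weights by at most $\eta$ changes $\sigma(v)$ by at most $\eta$, so $\sigma$ is continuous.

Map $(\pi,K,y)$ to the set of triples $(\pi',K',y')$ in which $\pi'$ maximises $\sum\pi'_{uu'}(B^y_u+B^y_{u'})$, $y'$ maximises $\sum y'_eW(e)$, and
\[
K'(v)=\min\Big\{4,\ \frac{1+\sigma(v)}{h(v)}\Big\},
\]
with $K'(v)=4$ if $h(v)=0$. This expression is continuous and lies in $[1,4]$. Both maximisations have linear objectives that vary continuously. So Theorem~\ref{kak} gives a fixed point $(\pi,K,y)$, which we use from now on. At this point
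\[
\sum_{uu'}\pi_{uu'}(B^y_u+B^y_{u'})=\sum_uw_uB^y_u\le\sum_vK(v)h(v)-\sum_ey_eW(e)=\sum_v\big(K(v)h(v)-\sigma(v)\big)\le n .
\]
Consequently the edges of $\Gamma$ with $B^y_u+B^y_{u'}>n/(1-\eps)$ contain no matching of size $\lceil\eps n\rceil$, since spreading weight $1-\eps$ evenly over it would beat $\pi$. Put the endpoints of a maximal matching of these edges into $Z_0$.

Also put into $Z_0$ the at most $2\eps n$ elements with $\deg_y>1/\eps$. For pairs outside $Z_0$ we then have
\begin{equation}\label{penalty}
W(vv')\ge K(vv')I(vv')-2\eps .
\end{equation}
Every element satisfies $\deg_yv\le4\eps^{-2}$. Otherwise all pairs at $v$ would have negative weight, and optimality of $y$ would force $\deg_yv=0$.

\emph{The blocks.}
Let $F_0$ be the random forest given by Theorem~\ref{round}. Its expected weight is the maximum possible, so it has maximum weight with probability one. Each of the at most $T$ distinct loads has mean $B_u^y$ and variance at most $16n$. Moreover,
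\[
\mathbb E\sum_v(\deg_{F_0}v)^2\le\sum_v\big((\deg_yv)^2+\deg_yv\big)\le10\eps^{-2}n .
\]
By the inequalities of Chebyshev and Markov, we can fix $F_0$ so that every load is at most $B_u^y+\eps n$ and $\sum_v(\deg_{F_0}v)^2\le20\eps^{-2}n$.

Delete the at most $20\eps^2n$ edges at elements of degree greater than $\eps^{-4}$. Root what remains, and repeatedly detach a minimal rooted subtree with at least $\eps^{-2}$ elements. This deletes at most $\eps^2n$ further edges and leaves a forest $F$ with components of size at most $\eps^{-6}$. Each deleted edge adds at most $4$ to a load, so (i) holds.

For every endpoint $x$ of a deleted edge, add to $Z_0$ the largest set $S_x(\tau)$ of size at most $1/\eps$. We still have $|Z_0|=\Oh(\eps n)$. Now let $v\notin Z_0$, let $v'$ be in another block, and let $0<\tau\le W(vv')$. The set $S_v(\tau)$ contains $v'$ and is connected in $F_0$, so it contains a deleted edge. Since $v\notin Z_0$,
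\begin{equation}\label{far}
1-1/|S_v(\tau)|\ge1-\eps .
\end{equation}

\emph{The bounds on $K$.}
We may assume $K(v)<4$, so that $K(v)h(v)=1+\sigma(v)$. Let $k=K(vv')$ and $I'=I(vv')$. The endpoint $x\in\{v,v'\}$ with $K(x)=k<4$ satisfies $k\ge kh(x)=1+\sigma(x)$.

Suppose that $v$ and $v'$ are in different blocks. By \eqref{penalty} and \eqref{far}, both $\sigma(v)$ and $\sigma(v')$ are at least $kI'-\Oh(\eps)$. Hence $k(1-I')\ge1-\Oh(\eps)$, and
\[
K(v)h(v)(1-I')\ge(1+kI')(1-I')-\Oh(\eps)\ge1-\Oh(\eps).
\]
Since $4h(v)(1-I')\le(1+h(v)-I')^2$, this is the bound involving $f_1$.

Regardless of the blocks, $\sigma(x)\ge W(vv')/2$, so $k\ge1+kI'/2-\eps$. By \eqref{penalty}, $W(vv')\ge g(I')-\Oh(\eps)$, where $g(z)=2z/(2-z)$. The same applies to $v''$. As $g$ is convex, the mean $\bar W$ of $W(vv')$ and $W(vv'')$ is at least $g(\bar I)-\Oh(\eps)$, where $\bar I=h(v)-\bar c$.

Let $j(\tau)$ be the number of the two pairs $vv',vv''$ of weight at least $\tau$. The integrand of $\sigma(v)$ is at least $j(\tau)/3$, so $\sigma(v)\ge\frac23\bar W$. For $z\in[0,1]$ we have $1+\frac23g(z)=\frac{6+z}{6-3z}\ge\frac7{7-4z}$. Thus $K(v)h(v)(7-4\bar I)\ge7-\Oh(\eps)$, and $4h(v)(7-4\bar I)\le(7+4\bar c)^2/4$ gives the bound involving $f_3$.

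If $v'$ is in another block, then by \eqref{far} the integrand is at least $(1-\eps)j(\tau)/2$, so $\sigma(v)\ge(1-\eps)\bar W$. Now $1+g(z)=\frac{2+z}{2-z}\ge\exp(z)$ and $h(v)\le\exp(h(v)-1)$ give the bound involving $f_2$.
\end{proof}

\subsection{Encoding}

Let $\alpha=0.5395$ and $b_u=2B_u/n+\eps$. By Lemma~\ref{forest}(i),
\begin{equation}\label{balance}
b_u+b_{u'}\le2+\Oh(\eps)\qquad\text{for all }uu'\in\Gamma\text{ with }u,u'\notin Z_0 .
\end{equation}
Every block will get a \emph{position} in $\{0,\eps,\dots,1-\eps\}$, and $\theta(v)$ denotes the position of the block of $v$. For $u\in V$ and a position $z$, define
\[
A(u,z)=V\setminus\Big\{v:\ uv\in\Gamma\ \text{ and }\ 0<(\theta(v)-z)\bmod1\le1-\frac{\alpha K(v)}{b_u}\Big\}.
\]
This set depends on $u$ only through its class.

Given the positions and an exceptional set $Z\supseteq Z_0\cup(P\setminus V)$, we define the plan for $P$. An element $u\notin Z$ knows exactly $Z\cup A(u,\theta(u))$, and an element of $Z$ knows exactly $Z$. All elements of $Z$ have one special kind. The kind of $v\notin Z$ lists its class, its position, the value $q(u,v)$ for each class of $u$, and whether $v\in A(u,z)$ for each class of $u$ and each $z$. There are $\Oh_\eps(1)$ possible kinds, they determine who skips whom, and no kind skips itself.

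\begin{lemma}\label{count}
Positions, exceptional sets and headers can be chosen so that at most $2^{\alpha n/2+\Oh(\eps n)}$ labels occur over all $n$-element posets.
\end{lemma}

\begin{proof}
\emph{The positions.}
Root every block. Fix a class, a member $u$ of it and a position $z$, and let $A=A(u,z)$. Define the \emph{ideal cost} of $v\in A$ as $h_u(v)-I_u(vv')$ if $v$ has a parent $v'$ and $v'\in A$, and as $h_u(v)$ otherwise. Elements outside $A$ cost nothing.

Choose the positions of the blocks independently and uniformly. If $uv\notin\Gamma$, then $v$ has ideal cost $0$ unless $(u,v)$ is stray. Suppose that $uv\in\Gamma$ and $v$ has a parent $v'$, and let $\kappa=\alpha K(v)/b_u$ and $\kappa'=\alpha K(v')/b_u$. The two elements share a position. So $v\in A$ has probability at most $\kappa+\eps$, and the event $v\in A$, $v'\notin A$ has probability at most $\kappa-\min\{\kappa,\kappa'\}+\eps$. The expected ideal cost of $v$ is therefore at most
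\[
\kappa h_u(v)-\min\{\kappa,\kappa'\}I_u(vv')+\eps .
\]
For a root it is at most $\kappa h_u(v)+\eps$. Summing, the expected total is at most $\alpha B_u/b_u+\Oh(\eps n)\le\alpha n/2+\Oh(\eps n)$. The blocks contribute independently, so the variance is $\Oh_\eps(n)$. Hence we can fix positions for which the total ideal cost is at most $\alpha n/2+\Oh(\eps n)$ for every class and every $z$.

\emph{The exceptional set.}
For each class and each $z$ we define a distribution $\mu$ on vectors in $\{-1,0,1\}^A$, generating parents before children. Let $Y(v)=\lfloor q(u,v)\rfloor+X_u(v)$, which has mean $q(u,v)$. If $v$ is not one-sided, its coordinate is uniform. If $v$ is one-sided, then $Y(v)$ and $s(u,v)$ lie in the same two-element set, $\{0,1\}$ or $\{-1,0\}$. With probability $\eps$ we draw the coordinate uniformly from this set. Otherwise we draw it from the law of $Y(v)$. In the latter case, if $v$ has a one-sided parent $v'\in A$ and $vv'$ is a link, we condition on $Y(v')$ being equal to the coordinate of $v'$.

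Consider $-\log\mu\big((s(u,v))_{v\in A}\big)$ as $u$ ranges over the class. It is a sum of one term for each $v\in A$. A term that is not constant depends on one variable with two possible values or, by~\eqref{link}, on two variables with three possible pairs of values. In both cases it agrees with an affine function whose coefficients are $\Oh(\log(1/\eps))$. So the sum equals $\Lambda(s(u,\cdot))$ for an affine function $\Lambda$ whose linear coefficients are at most $\eps^{-7}$ in absolute value.

The variables $Y$ take values in the same sets, so $\Lambda(q(u,\cdot))=\mathbb E\,\Lambda(Y)=\mathbb E[-\log\mu(Y)]$. In this expectation each term is at most the ideal cost plus $\log\frac1{1-\eps}$, except in blocks with an element that is not one-sided. By (c), those blocks have at most $\eps^{-6}\delta n$ elements, each contributing $\Oh(1)$. Thus $\Lambda(q(u,\cdot))\le\alpha n/2+\Oh(\eps n)$.

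By (d), at most an $\eps^{-8}\delta=\eps^2$ fraction of the class satisfies $\Lambda(s(u,\cdot))>\Lambda(q(u,\cdot))+\eps n$. Let $Z$ consist of these elements, over all classes and all $1/\eps$ positions, together with $Z_0$ and $P\setminus V$. Then $|Z|=\Oh(\eps n)$.

\emph{The header.}
Describe a block by its rooted tree, the values of $s$ on its edges, and the following data for each element: its profile, class and position, its values of $q$ and its side (if any) for every class, and its membership in the sets $A(u,z)$. Treat each element outside $V$ as a block described by its profile. There are $\Oh_\eps(1)$ possible descriptions. Sort the blocks by description and assign identifiers in this order. The header lists the number of blocks with each description, which takes $\Oh_\eps(\log n)$ bits. It determines the profiles, the skip relation, $Z$ and all the distributions $\mu$.

Fix a header and an identifier $u$. There are at most $3^{|Z|}$ possibilities for the relations of $u$ to $Z$. If $u\notin Z$, the vector of its relations to $A(u,\theta(u))$ satisfies $-\log\mu\le\alpha n/2+\Oh(\eps n)$, so it has at most $2^{\alpha n/2+\Oh(\eps n)}$ possible values. Multiplying these bounds proves the lemma.
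\end{proof}

\subsection{Decoding}

It remains to show that the plan has no rings. Suppose that $v_1,\dots,v_r$ is one. Nobody skips an element of $Z$, so all $v_i$ and all $v_i^\pm$ lie in $V\setminus Z$. The skip cycle in (R1) uses edges of $\Gamma$, and in particular $r\ne3$.

We first bound the cost of predicting ring elements from their neighbours. For $\beta\in[0,1]^r$, let
\[
C(\beta)=\frac1r\sum_{i=1}^r\Big(\beta_i\,c(v_i\mid v_i^+)+(1-\beta_i)\,c(v_i\mid v_i^-)\Big),
\]
and let $C_0$ be its value when all $\beta_i=1/2$.

\begin{lemma}\label{entropy}
We have $C_0\le\frac2r\log(\lfloor r/2\rfloor+1)+\eps$. For $r=4,6,8$ there is $\beta$ with $C(\beta)$ at most $0.695$, $0.607$, $0.563$, respectively, up to an additive $\Oh(\eps)$.
\end{lemma}

\begin{proof}
Fix $u\in V$ and let $q_i=q(u,v_i)$. Elements of the same kind have the same value of $q(u,\cdot)$, so (R2) and (a) give
\[
q_1\le q_2\le\dots\le q_r\le q_1+1 .
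\]
If all non-integer $q_i$ have the same floor, their indices form an interval. Otherwise they form a suffix and a prefix, whose floors differ by one, and we list the suffix first. In that case (a) forces $s(v_r,v_r^+)=s(v_1^-,v_1)=0$.

In both cases, the elements seen by $u$ form a cyclic interval along which the fractional parts of $q_i$ do not decrease. For consecutive indices $i,i+1$ of this interval, both $v_iv_i^+$ and $v_{i+1}^-v_{i+1}$ are links for $u$. Renumber the interval and its weights $\beta$ as $1,\dots,m$, let $X_1\le\dots\le X_m$ be its bits $X_u(\cdot)$, and put $X_0=0$ and $X_{m+1}=1$. Then $rC(\beta)\le\sum_uw_u\Phi_u$, where
\[
\Phi_u=\sum_{k=1}^m\Big(\beta_kH(X_k\mid X_{k+1})+(1-\beta_k)H(X_k\mid X_{k-1})\Big).
\]
A nondecreasing sequence of bits is a Markov chain in both directions. So for $\beta\equiv1/2$,
\begin{equation}\label{chain}
\Phi_u=H(X_1,\dots,X_m)\le\log(m+1).
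\end{equation}

If $u$ sees $v_i$, then $(u,v_i)$ is stray or $uv_i\in\Gamma$. Since $\Gamma$ is triangle-free, no two neighbours of $u$ are adjacent on the skip cycle. Hence $m$ is at most $\lfloor r/2\rfloor$ plus the number of stray pairs $(u,v_i)$. Each stray pair increases $\log(m+1)$ by at most $1$. The bound on $C_0$ now follows from \eqref{stray} and $\sum w_u\le2$.

Let $r=2j\le8$. By \eqref{stray}, we may ignore all $u$ that form a stray pair with some $v_i$, at a cost of $\Oh(\eps)$. For the others $m\le j$, with equality only if $u$ sees exactly one of the two colour classes of the skip cycle. It suffices to find $\beta$ for which $\Phi_u$ is always at most $1.39$, $1.821$, $2.25$, for $j=2,3,4$ respectively.

If the colour classes are not cyclic intervals of the ring, then $m\le j-1$ and \eqref{chain} is enough. Otherwise they split the ring into two halves, and we use the following weights on each half. For $j=2,3$ we bound $\Phi_u$ by Gibbs' inequality. We choose a reference distribution on the $m+1$ possible sequences, ordered by their number of ones, and evaluate the resulting bound on each sequence.

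\begin{description}
\item[$j=2$.] Use $(1,0)$. If $m\le1$, then $\Phi_u\le1$. If $m=2$, then $\Phi_u=H(X_1\mid X_2)+H(X_2\mid X_1)$. Take the reference proportional to $(1,\varphi,1)$, where $\varphi$ is the golden ratio. Every sequence costs $2\log\varphi<1.39$.

\item[$j=3$.] Use $(0.85,0.5,0.15)$. For $m=3$, take the reference proportional to $(5,7,7,5)$. The constant and the non-constant sequences cost, respectively,
\begin{align*}
0.15\log\tfrac{576}{95}+0.85\log\tfrac{12}5+0.5\log\tfrac{19}{12}&<1.796,\\
0.3\log\tfrac{24}{19}+0.85\log\tfrac{12}7+0.5\log\tfrac{361}{84}&<1.814.
\end{align*}
For $m=2$, each bit is conditioned on the other with weight at least $0.15$, so
\[
\Phi_u\le0.85\big(H(X_1)+H(X_2)\big)+0.15\big(H(X_1\mid X_2)+H(X_2\mid X_1)\big).
\]
With the reference proportional to $(9,4,9)$, the two costs are
\[
0.85\log\tfrac{484}{117}+0.15\log\tfrac{13}9<1.821,\qquad 1.7\log\tfrac{22}{13}+0.3\log\tfrac{13}4<1.801 .
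\]
For $m\le1$ we have $\Phi_u\le1$.

\item[$j=4$.] Use $\frac34(\frac12,\frac12,\frac12,\frac12)+\frac14(1,1,0,0)$, and note that $\Phi_u$ is affine in $\beta$. If $m\le3$, then $\Phi_u\le\frac34\cdot2+\frac14\cdot3=2.25$. Let $m=4$. Each value of $X_k$ determines one of $X_{k-1},X_{k+1}$, so $H(X_{k-1}\mid X_k)+H(X_{k+1}\mid X_k)\le1$. Taking $k=2,3$ shows that $(1,1,0,0)$ costs at most $2$. Hence $\Phi_u\le\frac34\log5+\frac12<2.25$.\qedhere
\end{description}
\end{proof}

\begin{lemma}\label{noring}
If $\eps$ is small enough, then the plan has no rings.
\end{lemma}

\begin{proof}
A step of the skip cycle from $u$ to $v$ advances the position by a positive amount of at most $1-\alpha K(v)/b_u$. These amounts add up to an integer $t\ge1$, and every position is taken by at most $t$ ring elements. Let $G$ be the geometric mean of the numbers $K(v_i)$. Summing \eqref{balance} along the cycle shows that the mean of the numbers $b_{v_i}$ is at most $1+\Oh(\eps)$. By the inequality of arithmetic and geometric means,
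\begin{equation}\label{wind}
1-\frac tr\ \ge\ \frac1r\sum_{u\to v}\frac{\alpha K(v)}{b_u}\ \ge\ (1-\Oh(\eps))\,\alpha G .
\end{equation}
We show that $(1-t/r)/G\le0.539+\Oh(\eps)$, which contradicts $\alpha=0.5395$. For $r=2$ this holds because $G\ge1$. So let $r\ge4$. Then $v_i^-,v_i,v_i^+$ have distinct kinds, and Lemma~\ref{forest}(ii) applies to them. Elements with different positions lie in different blocks. In each case below we take the geometric mean of the bounds on $K(v_i)$ and use log-convexity.

\begin{description}
\item[$t=1$.] Both $v_i^-$ and $v_i^+$ lie outside the block of $v_i$. Hence $G\ge(1-\Oh(\eps))f_1(C(\beta))$ for every $\beta$. Lemma~\ref{entropy} gives the following upper bounds, up to $\Oh(\eps)$.
\begin{center}\small
\begin{tabular}{c|ccccccc}
$r$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$--$11$ & $\ge12$\\\hline
$C(\beta)$ & $.695$ & $.634$ & $.607$ & $.572$ & $.563$ & $.517$ & $.468$\\
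$(1-\frac1r)/f_1(C(\beta))$ & $.539$ & $.534$ & $.539$ & $.530$ & $.535$ & $.524$ & $.539$
\end{tabular}
\end{center}
The last column uses that $\log(x+1)/x$ is decreasing, and bounds $1-1/r$ by $1$.

\item[$t=2$.] At least one of $v_i^-,v_i^+$ lies outside the block of $v_i$, so $G\ge(1-\Oh(\eps))f_2(C_0)$. From $\log(x+1)\le1+0.35x$ we get $C_0\le0.35+2/r+\eps$, and
\[
(1-2/r)\exp(2/r-0.65)\le\exp(-0.65)<0.523 .
\]

\item[$t\ge3$.] Here $G\ge(1-\Oh(\eps))f_3(C_0)$. From $\log(x+1)\le2+0.15x$ we get $C_0\le0.15+4/r+\eps$. By the inequality of means,
\[
\frac{(1-3/r)(7.6+16/r)^2}{112}\le\frac3{32\cdot112}\Big(\frac{32/3+15.2}3\Big)^3<0.537 .\qedhere
\]
\end{description}
\end{proof}

\section{Conclusions}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps$ so small that Lemma~\ref{noring} applies and the exponent $\alpha/2+\Oh(\eps)=0.26975+\Oh(\eps)$ in Lemma~\ref{count} is below $0.27$. For large $n$, every $n$-element poset then has a plan without rings, and at most $2^{0.27n}$ labels occur in total. Lemma~\ref{transitive} gives the required poset.
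\end{proof}

Equivalently, directed graphs on $n$ nodes have reachability labels of $0.27n+\Oh(\log n)$ bits with a transitive decoder: a node stores its identifier and the image of its strongly connected component in the universal poset.

When long rings are impossible, the same construction matches the lower bound.

\begin{theorem}
The smallest poset containing every $n$-element poset of height at most three has $2^{n/4+o(n)}$ elements.
\end{theorem}

\begin{proof}
The counting lower bound uses only posets of height two. For the upper bound, add to the kind of each $v\notin Z$ the length of the longest chain ending at $v$. By (R2), this number strictly increases along a ring, so $r\le3$ and hence $r=2$. Then \eqref{wind} gives $\alpha\le1/2+\Oh(\eps)$. The proof of Lemma~\ref{count} does not use the value of $\alpha$, so we may take any constant $\alpha>1/2$.
\end{proof}

Whether the exponent $1/4$ is attainable for all posets remains open. In our estimates, rings of lengths $4$, $5$, $6$ and $8$ are all close to critical, so a substantial improvement would have to treat them together.

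\begin{thebibliography}{99}
\bibitem{Alon} N. Alon. Asymptotically optimal induced universal graphs. \emph{Geometric and Functional Analysis} 27, 2017.
\bibitem{AKTZ} S. Alstrup, H. Kaplan, M. Thorup and U. Zwick. Adjacency labeling schemes and induced-universal graphs. \emph{STOC}, 2015.
\bibitem{BGS} J. Balogh, R. I. Garcia and M. Sales. Even smaller universal posets. arXiv:2607.12980, 2026.
\bibitem{BGN} P. Bastide, C. Groenland and R. Nenadov. Smaller universal posets. arXiv:2509.17820, 2025.
\bibitem{BEGS} M. Bonamy, L. Esperet, C. Groenland and A. Scott. Optimal labelling schemes for adjacency, comparability, and reachability. \emph{STOC}, 2021.
\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Dependent randomized rounding for matroid polytopes and applications. arXiv:0909.4348, 2009.
\bibitem{CL} C. K. Chow and C. N. Liu. Approximating discrete probability distributions with dependence trees. \emph{IEEE Transactions on Information Theory} 14, 1968.
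\bibitem{DGJ} M. Dul\k{e}ba, P. Gawrychowski and W. Janczewski. Efficient labeling for reachability in digraphs. arXiv:2007.06105, 2020.
\bibitem{Hamkins} J. D. Hamkins. What is the minimal size of a partial order that is universal for all partial orders of size $n$? MathOverflow, 2010.
\bibitem{Kak} S. Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Mathematical Journal} 8, 1941.
\bibitem{KNR} S. Kannan, M. Naor and S. Rudich. Implicit representation of graphs. \emph{SIAM Journal on Discrete Mathematics} 5, 1992.
\bibitem{KR} D. J. Kleitman and B. L. Rothschild. Asymptotic enumeration of partial orders on a finite set. \emph{Transactions of the AMS} 205, 1975.
\bibitem{Moon} J. W. Moon. On minimal $n$-universal graphs. \emph{Proceedings of the Glasgow Mathematical Association} 7, 1965.
\bibitem{MN} J. I. Munro and P. K. Nicholson. Succinct posets. \emph{Algorithmica} 76, 2016.
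\bibitem{Sz} E. Szemer\'edi. Regular partitions of graphs. In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.
\end{thebibliography}

\end{document}
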